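# Unambiguous stars must be nested: a lower bound for generalized star height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized star-height problem asks whether every regular language has an expression, with complement allowed, in which stars are not nested. We show that the answer is no when stars are required to be unambiguous, with no restriction on union, concatenation or complement. A nine-state permutation automaton over two letters is a counterexample. We also construct a language whose height is exactly two with unambiguous stars and exactly one with arbitrary stars.

## 1. Introduction

A *generalized expression* over a finite alphabet $A$ is built from finite languages by union, concatenation, complement and star. Its *height* is the nesting depth of its stars. Let $h(L)$ be the least height of an expression for $L$.

A set $K\subseteq A^+$ is a *code* if every word has at most one factorization into words of $K$. Call an expression *star-unambiguous* if every starred subexpression denotes a code. Let $h_u(L)$ be the least height of such an expression for $L$.

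This number is finite for every regular language, because state elimination in a deterministic automaton applies stars only to prefix codes. The usual counting expression $((b^*a)^n)^*b^*$ is star-unambiguous of height one, once $b^*$ is written without a star.

### Previous results

- The languages of height zero are those with an aperiodic syntactic monoid (Schützenberger [8]).
- Height one suffices for languages recognized by commutative groups (Henneman, see [7]) or by nilpotent groups of class two (Pin, Straubing and Thérien [7]). It also suffices for various factor-counting languages (Bourne and Ruškuc [3]).
- Preprints of September 2026 prove $h(L)\le 3$ for every regular language [6]. They leave open whether height one always suffices.

I know of no earlier lower bound above one for expressions with unrestricted complement and concatenation, even when stars may be applied only to finite prefix codes.

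### New results

Call a nonabelian finite simple group *admissible* if it is not a composition factor of any finite linear group that is transitive on nonzero vectors. By the classification of those groups [5], every nonabelian finite simple group other than $\mathrm{PSL}_n(q)$, $\mathrm{PSp}_{2n}(q)'$, $G_2(q)'$ and $A_7$ is admissible. In particular, $A_n$ is admissible for $n\ge 9$.

For a letter $a$, a finite set of words $U$ and $m\ge1$, put
$$S_m=\{a^{k_0}u_1a^{k_1}\cdots u_ra^{k_r}: r\ge0,\ u_i\in U,\ k_i\ge m\}.$$

**Theorem 1.** Let $G$ be admissible and let $\varphi:A^*\to G$ be a morphism. Suppose that $s=\varphi(a)$ has order two and that $s$ and $\varphi(U)$ generate $G$. Let $\varnothing\ne F\subsetneq G$. If a regular language $L$ agrees with $\varphi^{-1}(F)$ on $S_m$ for some $m$, then $h_u(L)\ge2$.

For an explicit example, take $A=\{a,b\}$ and
$$\varphi(a)=s=(1\,2)(3\,4),\qquad \varphi(b)=t=(1\,2\,\cdots\,9).\tag{1}$$
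The product of $s$ and its conjugate $(4\,5)(6\,7)$ squares to a 3-cycle on $\{3,4,5\}$. The conjugates of this 3-cycle by powers of $t$ generate $A_9$. So the language of words whose image fixes the point $1$ has $h_u\ge2$.

**Theorem 2.** There is a language $L\subseteq\{a,b\}^*$ with $h_u(L)=2$ and $h(L)=1$.

Theorem 1 settles the height-one question for unambiguous stars. **It does not settle the question for arbitrary stars.** Theorem 2 shows that the two questions differ, and that Theorem 1 becomes false if $h_u$ is replaced by $h$.

### Method

The plan resembles the two-level argument of Antonopoulos, Hunter, Raza and Worrell [1]. They analyse local configurations on the circle of fractional parts, and then compose regions separated by wide margins. I use no theorem of [1].

Here the margins are long runs of $a$, and the fractional part of a position is its residue modulo a period $p$. Inside a run, one star can maintain only one rotating circle. Algebraically, each nontrivial frequency has rank at most one (Section 3). This restricts the groups that the star can compute (Section 2). Composing across the margins then gives a word that every star treats as idempotent but whose image in $G$ is nontrivial (Section 4).

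Besides [5] and [8], we use two published facts.

* **Dixon's theorem [4].** Suppose a transitive group $P$ on a finite set $B$, with $|B|\ge2$, acts irreducibly on the zero-sum vectors of $\mathbb Q^B$. Then $P$ is almost simple or affine. Affine means $B=\mathbb F_\ell^n$ and $P=\mathbb F_\ell^n\rtimes P_0$, with $\ell$ prime and $P_0\le \mathrm{GL}_n(\ell)$.
* **The Schreier property.** The outer automorphism group of a finite simple group is solvable. This is a consequence of the classification of finite simple groups.

## 2. Rank-one sequences of permutations

Permutations act on the right and are identified with their matrices, which act on row vectors. We write $[u]$ for the basis vector of a point $u$.

A sequence of matrices $(g_i)_{i\in\mathbb Z}$ with period $p$ has the Fourier expansion
$$g_i=\sum_{\zeta^p=1}\zeta^iF_\zeta,\qquad F_\zeta=\frac1p\sum_{i=0}^{p-1}\zeta^{-i}g_i .$$
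Its nonzero terms do not depend on the choice of period. Call the sequence *rank-one* if $\operatorname{rank}F_\zeta\le1$ for all $\zeta\ne1$.

Multiplying on either side by fixed matrices preserves this property. So a rank-one sequence of permutations induces a rank-one sequence on the classes of any invariant partition.

A *minimal block* of a transitive group $H$ is an inclusion-minimal block of imprimitivity $B$ with $|B|\ge 2$, possibly the whole set. Its setwise stabilizer $H_B$ induces a primitive group on $B$.

The next lemma is an analogue of the Burnside–Schur theorem on primitive groups containing a full cycle.

**Lemma 3.** Let a transitive group $H$ on a finite set $\Omega$ contain a nonconstant rank-one sequence $(g_i)$. Let $B$ be a minimal block. Then $H_B$ acts irreducibly on the space $Z$ of zero-sum vectors in $\mathbb Q^B$.

*Proof.* Let $W\subseteq Z$ be an $H_B$-invariant subspace. Let $E$ be the orthogonal projection of $\mathbb Q^\Omega$ onto $\sum_{h\in H}Wh$. It is rational, commutes with $H$, and is block diagonal with respect to the translates of $B$. On $\mathbb Q^B$ it is the orthogonal projection onto $W$.

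Each $F_\zeta$ commutes with $E$, so its row space is $E$-invariant. For $\zeta\ne1$ this space has dimension at most one. Hence
$$F_\zeta E=\varepsilon(\zeta)F_\zeta,\qquad \varepsilon(\zeta)\in\{0,1\},$$
where we set $\varepsilon(\zeta)=0$ if $F_\zeta=0$. Since $E$ and the $g_i$ are rational, Galois conjugation shows that $\varepsilon(\zeta)$ depends only on the order of $\zeta$.

**Claim.** For all $u,v\in B$, the vector $([u]-[v])E$ has integer entries.

Fix a prime $\ell$. Call a rational number *$\ell$-integral* if its denominator is prime to $\ell$. It suffices to show that the entries are $\ell$-integral.

Let $p\ge2$ be the least period of $(g_i)$, and write $p=\ell^kn$ with $\ell\nmid n$. Put $d=p/\ell$ if $k\ge1$, and $d=1$ if $k=0$. Since $d$ is not a period, the integer matrices
$$D_i=g_{i+d}-g_i=\sum_{\zeta^p=1}\zeta^i(\zeta^d-1)F_\zeta$$
are not all zero.

If $\zeta^p=1$ and $\zeta^d\ne1$, then the order of $\zeta$ is $\ell^k$ times the order of $\zeta^{\ell^k}$. For these $\zeta$ we can therefore write $\varepsilon(\zeta)=f(\zeta^{\ell^k})$, where $f$ is a $\{0,1\}$-valued function on the $n$-th roots of unity that depends only on the order.

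Expand $f(\omega)=\sum_{j=0}^{n-1}c_j\omega^j$. The number $nc_j=\sum_\omega f(\omega)\omega^{-j}$ is a Galois-invariant algebraic integer, so it is an integer. Thus each $c_j$ is $\ell$-integral. Comparing Fourier coefficients gives
$$D_iE=\sum_{j=0}^{n-1}c_jD_{i+\ell^kj},$$
so $D_iE$ is $\ell$-integral.

Write $u\sim v$ if $([u]-[v])E$ is $\ell$-integral. This is an $H$-invariant equivalence relation on $\Omega$. A nonzero row of some $D_i$ gives distinct points $u\sim v$. There are two cases.

- If $u$ and $v$ lie in the same translate of $B$, primitivity makes all points of that translate equivalent. By invariance, all points of $B$ are equivalent.
- Otherwise $[u]E$ and $[v]E$ have disjoint supports, so both are $\ell$-integral. By transitivity, all rows of $E$ are $\ell$-integral.

This proves the claim.

Now take distinct $u,v\in B$ and write $[u]-[v]=w+w'$ with $w=([u]-[v])E$. The vectors $w,w'$ are orthogonal, integral and zero-sum, and their squared norms add up to $2$. A nonzero integral zero-sum vector has squared norm at least $2$, so one of them vanishes. Hence $[u]-[v]$ lies in $W$ or is orthogonal to $W$.

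The relation $[u]-[v]\in W$ is an $H_B$-invariant equivalence relation on $B$. By primitivity it is universal or trivial. In the first case $W=Z$, and in the second $W=0$. ∎

**Proposition 4.** Let $H$ be a permutation group on a finite set, and let $(g_i)$ be a periodic sequence in $H$ that is rank-one on each orbit. Let $G$ be admissible and let $s\in G$ have order two. Then there is no surjective homomorphism $\theta:H\to G$ with $\theta(g_i)=s^i$ for all $i$.

*Proof.* We use the following observation twice.

> $(*)$ If a group maps onto $G$, and finitely many of its normal subgroups have trivial intersection, then one of them maps trivially.

Indeed, each normal subgroup has image $1$ or $G$. If $N_1$ and $N_2$ both map onto $G$, then so does $N_1\cap N_2\supseteq[N_1,N_2]$, because $G$ is perfect.

Suppose $\theta$ exists. By $(*)$, it factors through the action on a single orbit. So there is a transitive counterexample, and we take one of least degree.

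**Step 1: $N=\ker\theta$ is transitive.** Otherwise $G$ acts nontrivially, hence faithfully, on the $N$-orbits. The induced sequence is
$$s^i=\tfrac12(I+s)+(-1)^i\,\tfrac12(I-s),$$
so $I-s$ has rank at most one. This rank is the number of 2-cycles of $s$. Thus $s$ acts as a transposition. But a perfect group acts by even permutations, a contradiction.

**Step 2: $G$ is a proper quotient of the group induced on a minimal block.** Let $B$ be a minimal block. Let $C$ be the kernel of the action of $H$ on the translates of $B$. By minimality of the degree, $\theta(C)\ne1$, so $\theta(C)=G$.

The pointwise stabilizers in $C$ of the translates of $B$ are normal in $C$ and have trivial intersection. By $(*)$, after replacing $B$ by a translate, its pointwise stabilizer $C_0$ in $C$ satisfies $\theta(C_0)=1$.

If $h\in H$ fixes $B$ pointwise, then $[h,C]\subseteq C_0$. So $\theta(h)$ centralizes $G$, and $\theta(h)=1$. Therefore $\theta$ induces a surjection $P\to G$, where $P$ is the group induced by $H_B$ on $B$. Its kernel is nontrivial, because $N\cap H_B$ is transitive on $B$ by Step 1.

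**Step 3: contradiction.** The sequence $(g_i)$ is nonconstant, since $s\ne1$. By Lemma 3 and Dixon's theorem, $P$ is almost simple or affine. Proper quotients of an almost simple group are solvable by the Schreier property. So $P=V\rtimes P_0$ with $V=\mathbb F_\ell^n$, and $G$ is a composition factor of $P_0$.

For each linear hyperplane of $V$, consider the zero-sum functions $V\to\mathbb Q$ that are constant on its cosets. These spaces are nonzero, pairwise orthogonal, invariant under translations, and permuted by $P_0$. Irreducibility forces $P_0$ to be transitive on hyperplanes.

Hence $P_0\mathbb F_\ell^\times$ is transitive on the nonzero vectors of the dual space. It contains $P_0$ as a normal subgroup, so it has $G$ as a composition factor. This contradicts admissibility. ∎

## 3. The local level: one star on a long run

**Lemma 5.** Let $K$ be a star-free code. There is a morphism $\mu$ from $A^*$ to square integer matrices such that:

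1. every $\mu(w)$ has entries in $\{0,1\}$;
2. $\mu(w)$ determines whether $w\in K^*$;
3. if $\mu(a^p)$ is idempotent, then $i\mapsto\mu(a^{p+i})$, for $i\ge0$, extends to a rank-one sequence with period $p$.

*Proof.* Take the minimal deterministic automaton of $K$. Add a state $\iota$ with the same outgoing transitions as the initial state. For each transition into an accepting state, add a transition with the same source and label into $\iota$. Keep only $\iota$ and the states on closed paths through $\iota$. Let $\mu(w)_{qq'}$ count the paths from $q$ to $q'$ labelled $w$.

Paths from $\iota$ to $\iota$ labelled $w$ correspond bijectively to factorizations of $w$ over $K$. This gives (2). Two distinct paths with the same ends and label would extend to two factorizations of one word. This gives (1).

Let $D$ be $\mu(a)$ with column $\iota$ replaced by zero. It is the matrix of a partial function. The transition monoid of the original automaton is aperiodic [8], so this function has no cycle of length greater than one. Hence $D^{n+1}=D^n$ for large $n$, and every eigenvalue of $D$ is $0$ or $1$.

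Let $\zeta\ne1$ be a root of unity, and suppose $v\mu(a)=\zeta v$. If $v_\iota=0$, then $vD=\zeta v$, so $v=0$. The left $\zeta$-eigenspace of $\mu(a)$ therefore has dimension at most one. For $\zeta^p=1$, every row of $\sum_{i=0}^{p-1}\zeta^{-i}\mu(a^{p+i})$ lies in this eigenspace. This gives (3). ∎

The next lemma is the standard column–row decomposition from the theory of codes [2, Chapter 9].

**Lemma 6.** Let $H$ be a group of $\{0,1\}$-matrices under integer multiplication, with identity element $e$. There are fixed matrices $R,C$ such that $h\mapsto RhC$ is a faithful representation of $H$ by permutation matrices.

*Proof.* Let $\Omega=\{q:e_{qq}=1\}$. Let $R$ consist of the rows of $e$ indexed by $\Omega$, and let $C$ consist of the corresponding columns.

Suppose $e_{qq'}=1$. Since $e^2=e$, there is a unique *intermediate* index $r$ with $e_{qr}=e_{rq'}=1$. Since $e^3=e$, there is also a path $q\to r_1\to r_2\to q'$ in $e$. Both $r_1$ and $r_2$ are intermediate, so $r_1=r_2=r$ and $r\in\Omega$. Thus $CR=e$.

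If moreover $q,q'\in\Omega$, then $q$ and $q'$ are both intermediate, so $q=q'$. Thus $RC=I$.

It follows that $h\mapsto RhC$ is a homomorphism. It is injective because $C(RhC)R=h$. Each image is a nonnegative integer matrix with a nonnegative integer inverse, and so is a permutation matrix. (If $e=0$, then $H$ is trivial and $\Omega$ is empty.) ∎

## 4. The global level: proof of Theorem 1

For a nonempty word $x$, call a language $L$ *$x$-stable* if there is a threshold $n_0$ such that
$$yx^nz\in L\iff yx^{n+1}z\in L\qquad\text{for all }y,z\in A^*,\ n\ge n_0 .$$

**Lemma 7.** Finite languages are $x$-stable. Boolean operations and concatenation preserve $x$-stability.

*Proof.* Only concatenation needs an argument. Let $L_1,L_2$ have thresholds $n_1,n_2$, and let $n\ge n_1+n_2+2$. A factorization of $yx^nz$ or $yx^{n+1}z$ as $w_1w_2$, with $w_j\in L_j$, cuts through at most one displayed copy of $x$. So some $w_j$ contains more than $n_j$ consecutive copies. We can insert or delete one copy there without leaving $L_j$. ∎

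*Proof of Theorem 1.* Suppose $L$ has a star-unambiguous expression of height at most one. Then $L$ is obtained by Boolean operations and concatenation from finite languages and from languages $K_1^*,\dots,K_k^*$, where each $K_j$ is a star-free code.

Take morphisms $\mu_j$ from Lemma 5. Put $\mu=(\mu_1,\dots,\mu_k)$ and $\psi=(\mu,\varphi)$. Both have finite image. Choose an even $p\ge m$ such that $\mu(a^p)$ is idempotent. Let $S\subseteq S_m$ be the semigroup generated by
$$a^{p+1}\quad\text{and}\quad a^pua^p\quad(u\in U).$$
Since $p$ is even, these words have images $s$ and $\varphi(u)$. Hence $\varphi(S)=G$.

Let $\bar e=(e,1)$ be an idempotent in the minimal ideal of the finite semigroup $\psi(S)$. Then $\bar H=\bar e\,\psi(S)\,\bar e$ is a group whose second projection is $G$. Let $H$ be its first projection. The set
$$G_0=\{g\in G:(e,g)\in\bar H\}$$
is a normal subgroup of $G$.

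Suppose $G_0=1$. Then $\bar H$ is the graph of a surjective homomorphism $\theta:H\to G$. For $i\ge1$ put
$$g_i=e\,\mu(a^{(p+1)i})\,e=e\,\mu(a^{p+i})\,e,$$
and extend this sequence periodically. We have $g_i\in H$ and $\theta(g_i)=s^i$.

Apply Lemma 6 in each coordinate $j$. This gives a faithful action of $H$ on a disjoint union of invariant sets $\Omega_j$. By Lemma 5(3), the sequence $(g_i)$ is rank-one on each $\Omega_j$, hence on each orbit. This contradicts Proposition 4.

Therefore $G_0=G$. Choose $f\in F$ and $g\in G$ with $fg\notin F$. There are words $x,y\in S$ with $\psi(x)=(e,g)$ and $\varphi(y)=f$. Since $\mu(x)$ is idempotent, every $K_j^*$ is $x$-stable. By Lemma 7, so is $L$.

However, for every multiple $n$ of $|G|$, the words $yx^n$ and $yx^{n+1}$ lie in $S_m$ and have images $f$ and $fg$. The first belongs to $L$ and the second does not, a contradiction. ∎

## 5. Ambiguity removes a star: proof of Theorem 2

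Use the morphism (1) and $U=\{b^{10}\}$, so that $\varphi(b^{10})=t$. For a value of $m$ chosen below, let
$$L=\{w\in S_m:\varphi(w)\text{ fixes }1\}.$$
The language $S_m$ is star-free, since it is defined by finitely many conditions on prefixes, suffixes and forbidden factors.

### 5.1 The unambiguous height is two

Theorem 1 gives $h_u(L)\ge2$. For the upper bound we record the state by where we cut a block $b^{10}$, in the spirit of [7, Theorem 8.1].

For $i,j\in\{1,\dots,9\}$, let $R_{i,j}=\{a^k:k\ge m,\ i\cdot s^k=j\}$. This is a finite union of languages $a^k(aa)^*$. Put
$$K_0=\bigcup_{i,j}b^{10-i}R_{i\cdot t,\,j}\,b^j .$$
In a word of $K_0$, the first two runs determine the length of the last. So $K_0$ is a prefix code. Moreover,
$$L=S_m\cap\Big[R_{1,1}\ \cup\ \Big(\bigcup_jR_{1,j}b^j\Big)K_0^*\Big(\bigcup_i b^{10-i}R_{i\cdot t,\,1}\Big)\Big],$$
because membership in $S_m$ forces the indices on the two sides of each cut to agree. Hence $h_u(L)=2$. In particular, $L$ is not star-free.

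### 5.2 A clock that transmits a vector

An ambiguous star can transmit a whole vector through a run, up to a translation that depends only on the length of the run.

**Lemma 8.** For every $d\ge1$ there are an odd integer $M$, sets $X,Y\subseteq\mathbb Z_M$, and maps $\sigma:\mathbb Z_M\to\mathbb F_2^d$ and $\eta:Y\to\mathbb F_2^d$ such that:

1. $\sigma(x+y)=\sigma(x)+\eta(y)$ for all $x\in X$ and $y\in Y$;
2. for all $z\in\mathbb Z_M$ and $v\in\mathbb F_2^d$, some $x\in X$ satisfies $z-x\in Y$ and $\sigma(x)=v$.

*Proof.* We treat $d=1$, with $M=p_1p_2p_3p_4$ for arbitrary distinct primes $p_j\ge11$. The general case follows by taking the product of $d$ such systems with disjoint sets of primes, using the Chinese remainder theorem.

Define $\tau:\mathbb Z_3^2\to\mathbb F_2$ by $\tau(u)=1$ if and only if both coordinates of $u$ are nonzero. Let
$$\delta_1=(1,0),\quad\delta_2=(0,1),\quad\delta_3=(1,1),\quad\delta_4=(1,-1).$$
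For every $u$ there is a $j$ with
$$\tau(u+\delta_j)=\tau(u-\delta_j)\ne\tau(u).\tag{2}$$
Indeed, for $u=(0,0)$ use $\delta_3$. For $\alpha,\beta\ne0$, use $\delta_2$ at $(\alpha,0)$, use $\delta_1$ at $(0,\beta)$, and use $\pm(\alpha,-\beta)$ at $(\alpha,\beta)$.

Identify $\mathbb Z_M$ with $\prod_j\mathbb Z_{p_j}$. Divide each circle $\mathbb Z_{p_j}$ into three consecutive arcs of the odd lengths $3$, $3$ and $p_j-6$. For $r\in\mathbb Z_{p_j}$, let $\kappa_j(r)\in\mathbb Z_3$ be the number of its arc. Let $\pi_j(r)\in\mathbb F_2$ be the parity of its distance from the start of that arc. Thus $\pi_j$ vanishes at both ends of each arc. Define
$$\sigma(z)=\tau\Big(\sum_j\kappa_j(z_j)\delta_j\Big)+\sum_j\pi_j(z_j),\qquad Y=\{0,1\}^4,\qquad \eta(y)=\sum_jy_j \bmod 2.$$
Let $X$ be the set of all $x$ for which property 1 holds for every $y\in Y$.

To prove property 2, fix $z$. Choose $j$ satisfying (2) for $u=\sum_i\kappa_i(z_i)\delta_i$. For each $i\ne j$, choose $x_i$ so that $\{x_i,x_i+1\}$ contains $z_i$ and lies within one arc. Consider the box
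$$\{z_j-1,z_j,z_j+1\}\times\prod_{i\ne j}\{x_i,x_i+1\}.$$

Every unit step within this box flips $\sigma$. A step inside an arc flips one $\pi_i$ and leaves the $\tau$ term unchanged. A step between arcs occurs only in coordinate $j$; it leaves $\pi_j$ unchanged and flips the $\tau$ term by (2).

Both choices $x_j=z_j-1$ and $x_j=z_j$ therefore give a point $x\in X$ with $z-x\in Y$. These two points have opposite values of $\sigma$. ∎

### 5.3 The unrestricted height is one

We allow an affine error and cancel it by Boolean operations, a device taken from [6].

Let $A_9$ act on $V=\mathbb F_2^9$ by permuting coordinates. Apply Lemma 8 with $d=9$, and set $m=4M$. Arguments of $\sigma$ and $\eta$ are read modulo $M$.

For $w\in S_m$, let each maximal run $a^k$ act on $V$ by $v\mapsto(v+\sigma(k))s^k$. Let each block $b^{10}$ act by $v\mapsto vt$. The composite has the form
$$\Phi_w(v)=v\varphi(w)+c_w .$$

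Define
$$I=\{i\in[2,2M]: i\text{ even},\ i\bmod M\in X\},\qquad J=\{j\in[1,2M]:j\bmod M\in Y\},$$
and put $\operatorname{out}(j)=\eta(j)s^j$ for $j\in J$. We need two facts.

* **Soundness.** If $k=i+2Mr+j$ with $i\in I$, $j\in J$ and $r\ge0$, then the run $a^k$ sends $\sigma(i)$ to $\operatorname{out}(j)$. This holds because $\sigma(i)+\sigma(k)=\eta(j)$ and $k\equiv j\pmod 2$.
* **Completeness.** For every $k\ge m$ and $v\in V$, there is such a decomposition with $\sigma(i)=v$. Take $x$ from Lemma 8(2) for $z=k\bmod M$. Since $M$ is odd, $x$ has an even representative $i\in[2,2M]$. Then write $k-i=2Mr+j$ with $1\le j\le 2M$.

Let $K$ be the finite language
$$K=\{a^{2M}\}\cup\{a^jb^{10}a^i: j\in J,\ i\in I,\ \operatorname{out}(j)\,t=\sigma(i)\}.$$
For $v,v'\in V$, put
$$L_{v,v'}=S_m\cap\Big(\{a^i:i\in I,\ \sigma(i)=v\}\;K^*\;\{a^j:j\in J,\ \operatorname{out}(j)=v'\}\Big).$$
Each $L_{v,v'}$ has height at most one.

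A factorization of $w\in S_m$ according to this expression splits every run as $a^i(a^{2M})^ra^j$, with matching states across each block $b^{10}$. By soundness and completeness, $w\in L_{v,v'}$ if and only if $\Phi_w(v)=v'$.

Finally, $\varphi(w)$ fixes the point $1$ exactly when $\Phi_w([1])=[1]+\Phi_w(0)$. Therefore
$$L=\bigcup_{c\in V}\big(L_{0,c}\cap L_{[1],\,[1]+c}\big).$$
So $h(L)\le 1$. Since $L$ is not star-free, $h(L)=1$. This proves Theorem 2. ∎
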